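\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\setenumerate[1]{label=(\roman*)}

\newcommand{\CE}{\mathrm{CE}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{history}{Historical remark}

\begin{document}

\title{Stability of concordance embeddings via descending arcs}
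\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stability theorem for smooth concordance embeddings of Goodwillie, Krannich, and Kupers, including its multirelative form. The new step is a cover of a space of arcs, up to high codimension, by two contractible open sets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a smooth manifold $M$ of dimension $d$ and a compact submanifold $P\subset M$ transverse to $\partial M$, and put $I=[0,1]$ and $J=[-1,1]$. The space $\CE(P,M)$ of \emph{concordance embeddings} consists of the smooth embeddings $e\colon P\times I\hookrightarrow M\times I$ for which
\begin{enumerate}
\item the preimage of each end $M\times\{i\}$ is $P\times\{i\}$, and
\item $e$ is the inclusion near $P\times\{0\}$ and near $(P\cap\partial M)\times I$.
\end{enumerate}
Spinning $e$ through half a turn about its free end defines the \emph{stabilisation map} $\sigma$ (see Section~\ref{sec:stabilisation}). We say that $P$ has \emph{handle dimension} at most $p$ if it arises from a collar on $P\cap\partial M$ by attaching handles of index $\le p$. The purpose of this note is to give a short proof of the following theorem of Goodwillie, Krannich, and Kupers \cite[Theorem A]{GKK}.

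\begin{bigthm}\label{thm:main}
If $P$ has handle dimension at most $p\le d-3$, then
\[
\sigma\colon \CE(P,M)\lra\CE(P\times J,M\times J)
\]
is $(2d-p-5)$-connected.
\end{bigthm}

\begin{rem}\
\begin{enumerate}
\item We also recover the multirelative version from \cite{GKK}, with the same hypotheses and the same estimate (Theorem~\ref{thm:relative}).
\item Like \cite{GKK}, we rely on Goodwillie's multiple disjunction lemma \cite{Goo90b}. On its own, that result only shows that $\sigma$ is $(d-p-3)$-connected. Our other tools are isotopy extension, transversality, and the Blakers--Massey theorems for cubes.
\item The bulk of the proof in \cite{GKK} concerns the case of a point. It passes through concordance immersions and Smale--Hirsch theory, spaces of partial embeddings of an interval with three holes, the disjunction theorem of Goodwillie and Klein \cite{GK15} (which rests on surgery and Poincar\'e embeddings), and configuration spaces. None of these is needed here.
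\end{enumerate}
\end{rem}

\begin{history}
According to \cite{GKK}, the theorem was announced in Goodwillie's thesis \cite{Goo82}, and the absolute case of a point was treated in \cite[Section 3]{Goo90a} and in Meng's thesis \cite{Men93}. Our knowledge of these three works is second-hand. The first complete proof is that of \cite{GKK}, and we keep its outer structure: points first, then discs by means of the delooping trick of \cite{BLR}, then handles. What we replace is the first stage.
\end{history}

\subsection*{Descending and ascending arcs}
Here is an outline for $P=\ast$. View an element of $\CE(\ast,M\times J)$ as an arc with a \emph{shadow} in $M\times I$ and a \emph{height} in $J$. Call it \emph{descending} if at each self-crossing of the shadow the earlier strand is the higher one, and \emph{ascending} if it is always the lower one. For a fixed shadow these are convex conditions on the height, so they define two contractible open sets. Their intersection consists of the arcs with embedded shadow, so it is equivalent to $\CE(\ast,M)$. An arc in neither set has two crossings, which happens in codimension $2(d-1)$. This gives a $(2d-3)$-connected map
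\[
\Sigma\,\CE(\ast,M)\lra\CE(\ast,M\times J),
\]
whose adjoint is $(2d-5)$-connected by Freudenthal's theorem. Now slice the disc $\sigma(e)$ into arcs. A one-line calculation shows that they ascend on one side of the middle and descend on the other. The adjoint is therefore $\sigma$ followed by the slicing map, and the latter is $(2d-4)$-connected by disjunction. Hence $\sigma$ is $(2d-5)$-connected. For the multirelative statement one adds an open set for each removed point.

Several ingredients have precedents. Descending diagrams are the classical device for unknotting, and Budney \cite{Bud08} used two nullhomotopies to map the suspension of the space of long knots in $\bfR^n$ to the space of long knots in $\bfR^{n+1}$. The composition of $\sigma$ with slicing is taken from \cite[Section 3.1]{GKK}. The last step there uses a left/right cover defined by two marked points of the arc; ours imposes such a condition at all pairs of points at once, which is what lets us work with the embedding space itself. Dimension counts are combined with the higher Blakers--Massey theorem in the appendix of \cite{GK08}, and the symmetric treatment of the submanifolds follows \cite{GK15}.

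\section{The multirelative theorem and preliminaries}

Only weak homotopy types matter, and the words ``equivalence'', ``contractible'', and ``fibre sequence'' are meant accordingly. We make the customary assumptions that do not affect them: embeddings are neat, corners are rounded when convenient, and compact families are smooth and satisfy any condition imposed near a subset on a common neighbourhood of it. Spaces of embeddings are based at the inclusion. A \emph{disc in $M$} is required to meet $\partial M$ exactly in its boundary.

\subsection{Cubes}
We use the language of \cite{Goo92}. An \emph{$S$-cube} is a functor $X$ from the subsets of a finite set $S$ to spaces. It is \emph{$k$-cartesian}, respectively \emph{$k$-cocartesian}, if the map
\[
X(\varnothing)\lra\holim_{T\neq\varnothing}X(T),\qquad\text{respectively}\qquad \hocolim_{T\ne S}X(T)\lra X(S),
\]
is $k$-connected. For a cube of based spaces, the homotopy fibre of the first map is the \emph{total fibre} $\tfib X$. It can be computed by taking homotopy fibres one direction at a time, in any order, and it preserves fibre sequences. We write $\partial^TX$ for the face of $X$ indexed by the subsets of $T$, and $\partial_TX$ for the face indexed by the sets containing $T$.

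\begin{lem}\label{lem:tfib}
If $\tfib X$ is $(k-1)$-connected and $\tfib\partial_TX$ is connected for all $T\ne\varnothing$, then $X$ is $k$-cartesian.
\end{lem}

\begin{proof}
Adding the sets $T$ one at a time, largest first, puts $\holim_{T\ne\varnothing}X(T)$ at the top of a finite tower of fibrations with fibres $\tfib\partial_TX$. So this space is connected, and it suffices to test the homotopy fibre over its basepoint.
\end{proof}

The higher Blakers--Massey theorem and its dual read as follows \cite[Theorems 2.5 and 2.6]{Goo92}.

\begin{thm}\label{thm:bm}
Let $X$ be an $S$-cube with $n=|S|\ge1$. Suppose given integers $k(T)$ for $\varnothing\ne T\subseteq S$ with $k(U)\le k(T)$ for $U\subseteq T$, and let $\mu$ be the minimum of $\sum_\alpha k(T_\alpha)$ over all partitions $\{T_\alpha\}$ of $S$ into non-empty sets.
\begin{enumerate}
\item\label{bm:i} If each $\partial^TX$ is $k(T)$-cocartesian, then $X$ is $(\mu-n+1)$-cartesian.
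\item\label{bm:ii} If each $\partial_{S\setminus T}X$ is $k(T)$-cartesian, then $X$ is $(\mu+n-1)$-cocartesian.
\end{enumerate}
\end{thm}

\subsection{The stabilisation map}\label{sec:stabilisation}
From now on we \emph{reverse the coordinate on $I$} and call it $y$, so concordance embeddings are fixed near $y=1$ and free at $y=0$. The map $\sigma$ is defined on the equivalent subspace of those $e=(e_M,e_I)$ with $e(x,y)=(e_M(x,0),y)$ near $y=0$, which we do not distinguish in the notation. Extend $e$ by the inclusion to $P\times[0,\infty)$ and write $e_I(x,y)=\lambda(x,y)\,y$. The function $\lambda$ is smooth, positive, and equal to $1$ near $y=0$. Then
\begin{equation}\label{eq:sigma}
\sigma(e)(x,v)=\big(e_M(x,|v|),\ \lambda(x,|v|)\,v\big)\qquad\text{for }v=(s,y)\in J\times I.
\end{equation}
Thus $\sigma(e)$ applies $e$ along each ray from the origin; this is the map of \cite[Section 2.2]{GKK}, written in cartesian coordinates. It is based, and it commutes strictly with restricting to a smaller $P$, with enlarging $M$, and with extending by the inclusion.

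\subsection{Statement of the theorem}
A \emph{system} in $M$ is a tuple $\bfP=(P_0,\dots,P_r)$, with $r\ge0$, of disjoint compact submanifolds transverse to $\partial M$ and of handle dimensions at most $p_i\le d-3$. For a disc we take $p_i$ to be its dimension. The \emph{weight} of the system is
\[
w=\textstyle\sum_{i=0}^r(d-p_i-2)\ \ge1.
\]
Note that $\bfP\times J=(P_0\times J,\dots,P_r\times J)$ is a system of the same weight in $M\times J$. For $S\subseteq\ul r=\{1,\dots,r\}$, put $M_S=M\setminus\bigcup_{i\in\ul r\setminus S}P_i$. The spaces $\CE(P_0,M_S)$ form an $r$-cube $\CE(P_0,M_\bullet)$.

\begin{thm}\label{thm:relative}
For every system, the $(r+1)$-cube
\[
\sigma\colon\CE(P_0,M_\bullet)\lra\CE(P_0\times J,M_\bullet\times J)
\]
is $(w+d-3)$-cartesian.
\end{thm}

Since $w+d-3=2d-p_0-5+\sum_{i\ge1}(d-p_i-2)$, this is the theorem of \cite[Section 2.3]{GKK}, and for $r=0$ it is Theorem~\ref{thm:main}. We will work with the total fibres
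\[
\Phi(\bfP;M)=\tfib\CE(P_0,M_\bullet),\qquad
F(\bfP;M)=\hofib\big(\Phi(\bfP;M)\xrightarrow{\ \sigma\ }\Phi(\bfP\times J;M\times J)\big).
\]
The main task is to show that $F(\bfP;M)$ is $(w+d-4)$-connected.

\subsection{Restriction maps}
The next lemma collects standard facts. Tubular neighbourhoods are understood to include an exterior collar along any free boundary, and to be one-sided for a submanifold of the boundary.

\begin{lem}\label{lem:standard}
Let $P'\subset P$ be compact submanifolds of $M$ transverse to $\partial M$.
\begin{enumerate}
\item\label{st:fib} The restriction map $\CE(P,M)\to\CE(P',M)$ is a Serre fibration.
\item\label{st:collar} If $P$ is a collar on $P\cap\partial M$, then $\CE(P,M)$ is contractible.
\item\label{st:tube} If $P$ is a closed tubular neighbourhood of $P'$ in some submanifold of $M$, then the restriction map is an equivalence.
\item\label{st:seq} Let $\nu$ be a thin open tubular neighbourhood of $P'$ in $M$ that meets $P$ in a tubular neighbourhood of $P'$. Then extension by the inclusion gives a fibre sequence
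\[
\CE(P\setminus\nu,M\setminus\nu)\lra\CE(P,M)\lra\CE(P',M).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{st:fib} is parametrised isotopy extension \cite{Cer61}. For \ref{st:collar}, an ambient isotopy fixed near $\partial M$ shrinks $P$ inside itself into any given neighbourhood of $P\cap\partial M$, and conjugating by it contracts any compact family.

In \ref{st:tube}, exterior collars can be shrunk in the same way. Normal derivatives then identify each fibre, up to equivalence, with a space of sections of a bundle of linear injections over $P'\times I$. The sections are prescribed on the deformation retract $P'\times\{1\}\cup(P'\cap\partial M)\times I$, so this space is contractible.

By \ref{st:fib} and \ref{st:tube}, the homotopy fibre in \ref{st:seq} is equivalent to the space of those $e$ that are the inclusion near $P'\times I$. A compact family of these lies in $\CE(P\setminus\nu',M\setminus\nu')$ for a thinner neighbourhood $\nu'$. Passing from $\nu$ to $\nu'$ is an equivalence, by an isotopy of $(M,P)$ shrinking one to the other.
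\end{proof}

\begin{cor}\label{cor:formal}
Let $G$ be $\Phi$ or $F$, and abbreviate $\bfQ=(P_1,\dots,P_r)$.
\begin{enumerate}
\item\label{f:sym} Up to equivalence, $G(\bfP;M)$ does not depend on the order of $P_0,\dots,P_r$.
\item\label{f:tube} $G(P_0,\bfQ;M)$ is contractible if $P_0$ is a collar on $P_0\cap\partial M$, and it is unchanged up to equivalence if $P_0$ is thickened to a disc bundle.
\item\label{f:seq} For $P'\subset P_0$ and $\nu$ as above, disjoint from $\bfQ$, there is a fibre sequence
\[
G(P_0\setminus\nu,\bfQ;M\setminus\nu)\lra G(P_0,\bfQ;M)\lra G(P',\bfQ;M).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Consider the cube of restriction maps $S\mapsto\CE(\bigcup_{i\notin S}P_i,M)$ for $S\subseteq\{0,\dots,r\}$. Its maps are fibrations, and its fibres in direction $0$ form the cube $\CE(P_0,M_\bullet)$. So its total fibre is $\Phi(\bfP;M)$, which proves \ref{f:sym} for $\Phi$. For the other parts, apply Lemma~\ref{lem:standard} to each $M_S$ and take total fibres. The same arguments apply after multiplying everything by $J$, and all the maps involved commute with $\sigma$. This gives the statements for $F$.
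\end{proof}

\subsection{Multiple disjunction}
We need Goodwillie's lemma only for discs.

\begin{thm}[Goodwillie]\label{thm:disjunction}
For a system of discs, the $r$-cube $\CE(P_0,M_\bullet)$ is $w$-cartesian. In particular, $\Phi(\bfP;M)$ is $(w-1)$-connected.
\end{thm}

For $r\ge1$ this is \cite[Theorem D]{Goo90b}, and for $r=0$ it is \cite[Proposition 2.6, p.\,26]{BLR}. Non-compact $M$ are covered by exhaustion.

\subsection{The delooping trick}
Let $(D,\bfQ)$ be a system in which $D$ is a disc of dimension $p\ge1$. Cut $D$ into halves $D_+$ and $D_-$ along an equatorial disc $D_0$, and consider the square of $r$-cubes
\begin{equation}\label{eq:deloop}
\begin{tikzcd}
\CE(D,M_\bullet)\rar\dar&\CE(D_+,M_\bullet)\dar\\
\CE(D_-,M_\bullet)\rar&\CE(D_0,M_\bullet).
\end{tikzcd}
\end{equation}
If $\nu$ is a thin open tubular neighbourhood of $D_0$ in $M$, then $D'_\pm=D_\pm\setminus\nu$ are two disjoint $p$-discs in $N=M\setminus\nu$.

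\begin{lem}\label{lem:deloop}
The total fibre of \eqref{eq:deloop} is equivalent to $\Phi(D'_+,D'_-,\bfQ;N)$, and there is a fibre sequence
\[
F(D'_+,D'_-,\bfQ;N)\lra F(D,\bfQ;M)\lra\Omega F(D_0,\bfQ;M).
\]
\end{lem}

\begin{proof}
Taking fibres of the maps to $\CE(D_0,M_\bullet)$ does not change the total fibre. By Lemma~\ref{lem:standard}\,\ref{st:seq}, it turns \eqref{eq:deloop} into the square with entries $\CE(D'_+\sqcup D'_-,N_\bullet)$, $\CE(D'_\pm,N_\bullet)$, and a point. Taking vertical fibres leaves $\CE(D'_+,N_\bullet\setminus D'_-)\to\CE(D'_+,N_\bullet)$, which proves the first claim. All of this is compatible with $\sigma$, so the square formed by $F(-,\bfQ;M)$ on $D$, $D_\pm$, and $D_0$ has total fibre $F(D'_+,D'_-,\bfQ;N)$. Its entries at $D_\pm$ are contractible, since $D_\pm$ is a collar on $D_\pm\cap\partial M$. This gives the fibre sequence.
\end{proof}

\section{The proof of the multirelative theorem}

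We estimate the connectivity of $F(\bfP;M)$ for systems of points, then for systems of discs, and then in general.

\subsection{The case of points}
Let $x_0,\dots,x_r$ be distinct interior points of $M$, where $d\ge3$, and put $n=r+2$. This system has $w+d-4=n(d-2)-2$.

\begin{prop}\label{prop:points}
$F(x_0,\dots,x_r;M)$ is $(n(d-2)-2)$-connected.
\end{prop}

\subsubsection*{Step 1: Reduction to a square}
Consider \eqref{eq:deloop} for the system $(x_0\times J,\dots,x_r\times J)$ in $M\times J$, with $J$ cut into $J_+=[0,1]$ and $J_-=[-1,0]$. By Lemma~\ref{lem:deloop}, its total fibre $\Phi'$ is that of a system of $n$ arcs in a $(d+1)$-manifold. So $\Phi'$ is $(n(d-2)-1)$-connected by Theorem~\ref{thm:disjunction}. Precomposing with $\sigma$ gives a square of $r$-cubes
\begin{equation}\label{eq:Y}
\begin{tikzcd}
\CE(x_0,M_\bullet)\rar\dar&\CE(x_0\times J_+,M_\bullet\times J)\dar\\
\CE(x_0\times J_-,M_\bullet\times J)\rar&\CE(x_0\times\{0\},M_\bullet\times J),
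\end{tikzcd}
\end{equation}
which we regard as an $n$-cube $Y$, and a fibre sequence $F(x_0,\dots,x_r;M)\to\tfib Y\to\Phi'$. It therefore suffices to prove that $Y$ is $(n(d-2)-1)$-cartesian.

\subsubsection*{Step 2: Descending and ascending arcs}
Let $B(M)$ be the space of \emph{shadows}: smooth maps $f=(m,h)\colon I\to\mathrm{int}(M)\times I$ that agree with $\iota(y)=(x_0,y)$ near $y=1$ and satisfy $h(0)=0$, $h'(0)>0$, and $0<h<1$ on $(0,1)$. It is the product of a based path space and a convex set, so it is contractible.

A \emph{crossing} of $f$ is a pair $a\le b$ in $I$ such that either $a<b$ and $f(a)=f(b)$, or $a=b$ and $f'(a)=0$. Crossings satisfy $0<a\le b<1$, and the shadows without crossings form $\CE(x_0,M)$. For a smooth function $g\colon I\to\bfR$, put
\[
\delta g(a,b)=\frac{g(a)-g(b)}{b-a}\quad\text{for }a<b,\qquad \delta g(a,a)=-g'(a).
\]
We define subspaces of $B(M)\times C^\infty(I,\bfR)$ by
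\begin{align*}
A(M)&=\{(f,g)\mid \delta g\ne0\text{ at every crossing of }f\},\\
A_\pm(M)&=\{(f,g)\mid \pm\delta g>0\text{ at every crossing of }f\}.
\end{align*}
Thus $A(M)$ consists of the pairs that define an embedded arc in $M\times I\times\bfR$, and $A_+(M)$ and $A_-(M)$ consist of the descending and the ascending ones. No boundary condition is imposed on $g$.

\begin{lem}\label{lem:arcs}\
\begin{enumerate}
\item\label{a:open} $A(M)$ and $A_\pm(M)$ are open in $B(M)\times C^\infty(I,\bfR)$.
\item\label{a:contr} $A_+(M)$ and $A_-(M)$ are contractible.
\item\label{a:cap} The map $\CE(x_0,M)\to A_+(M)\cap A_-(M)$, $e\mapsto(e,0)$, is an equivalence.
\item\label{a:all} The inclusion $\CE(x_0\times\{0\},M\times J)\subset A(M)$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The triples $(f,a,b)$ for which $(a,b)$ is a crossing of $f$ form a closed set, because difference quotients converge to derivatives. As the triangle $\{a\le b\}$ is compact and $\delta g(a,b)$ is continuous in $(g,a,b)$, this gives \ref{a:open}. Moving $g$ linearly to the function $y\mapsto\mp y$ deformation retracts $A_\pm(M)$ onto a copy of $B(M)$, which gives \ref{a:contr}. Part \ref{a:cap} holds because the intersection is $\CE(x_0,M)\times C^\infty(I,\bfR)$.

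The subspace in \ref{a:all} is given by the conditions that $|g|<1$ and that $g$ vanishes near $1$. For a compact family in $A(M)$, all crossings lie in $[0,1-\eta)$ for some $\eta>0$. Choose a smooth $\chi\colon I\to[0,1]$ that is $1$ on $[0,1-\eta]$ and $0$ near $1$. For small $\epsilon>0$, the linear homotopy from $g$ to $\epsilon\chi g$ moves the family within $A(M)$ into the subspace, and it preserves the subspace.
\end{proof}

\subsubsection*{Step 3: Slicing the stabilisation}
Let $Z$ be the $n$-cube of inclusions
\[
\begin{tikzcd}
A_+(M_\bullet)\cap A_-(M_\bullet)\rar\dar&A_+(M_\bullet)\dar\\
A_-(M_\bullet)\rar&A(M_\bullet).
\end{tikzcd}
\]

\begin{lem}\label{lem:slice}
The cubes $Y$ and $Z$ are related by a zig-zag of objectwise equivalences.
\end{lem}

\begin{proof}
For $X=A(M)$ or $X=A_\pm(M)$, let $\Pi_\pm X$ be the contractible space of paths $J_\pm\to X$ that send $\pm1$ to $(\iota,\pm1)$. An element of $\CE(x_0\times J_\pm,M\times J)$ determines an element of $\Pi_\pm A(M)$, whose value at $s$ is the restriction to $x_0\times\{s\}\times I$.

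We claim that for $\sigma(e)$ this path lies in $A_\pm(M)$. At $s=0$ its value is $(e,0)$, which has no crossings. For $s\ne0$, formula \eqref{eq:sigma} shows that its value $((m,h),g)$ has $h(y)=\lambda y$ and $g(y)=\lambda s$, where $\lambda$ is evaluated at $|(s,y)|$. Hence $g(y)=s\,h(y)/y$ for $y>0$. At a crossing we have $h(a)=h(b)$, or $a=b$ and $h'(a)=0$. In both cases
\[
\delta g(a,b)=s\,\frac{h(a)}{ab},
\]
which has the sign of $s$. This proves the claim, and gives a commutative diagram
\[
\begin{tikzcd}[row sep=0.45cm]
\CE(x_0,M)\rar\dar[equal]&\CE(x_0\times J_\pm,M\times J)\rar\dar&\CE(x_0\times\{0\},M\times J)\dar\\
\CE(x_0,M)\rar\dar[equal]&\Pi_\pm A(M)\rar&A(M)\dar[equal]\\
\CE(x_0,M)\rar\dar&\Pi_\pm A_\pm(M)\rar\uar\dar&A(M)\dar[equal]\\
A_+(M)\cap A_-(M)\rar&A_\pm(M)\rar&A(M)
\end{tikzcd}
\]
in which paths are evaluated at $0$. With both signs, each row is a commutative square. The spaces in the middle column are contractible by Lemmas~\ref{lem:standard}\,\ref{st:collar} and~\ref{lem:arcs}\,\ref{a:contr}, and the outer vertical maps are equivalences by Lemma~\ref{lem:arcs}. The diagram is natural in the inclusions among the $M_S$, and for $M_\bullet$ its top row is $Y$ and its bottom row is $Z$.
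\end{proof}

\subsubsection*{Step 4: Counting dimensions}
A crossing costs $d-1$ parameters, and so does passing through one of the $x_i$. These costs add up:

\begin{lem}\label{lem:count}
Let $c\in\{1,2\}$ and $T_0\subseteq\ul r$. Call $f=(m,h)\in B(M)$ \emph{bad} if it has at least $c$ crossings and $x_i\in m(I)$ for all $i\in T_0$. If $j<(d-1)(c+|T_0|)$, then every smooth family $D^j\to B(M)$ can be approximated by one without bad members.
\end{lem}

\begin{proof}
Badness is witnessed by $c$ distinct crossings $(a_u,b_u)$ and by times $t_i$ with $m(t_i)=x_i$. There are finitely many patterns of coincidences among these numbers. Fix one that can occur, and let $\ell\le2c+|T_0|$ be the number of distinct values. Being a witness is then a system of equations for the $1$-jets of $f$ at $\ell$ distinct points, with $d+1$ equations for each crossing and $d$ for each $i\in T_0$.

These equations are independent. Indeed, those of the form $f'(a_u)=0$ are imposed at different points, and no others involve derivatives. Those of the form $f(a_u)=f(b_u)$ with $a_u<b_u$ are the edges of a graph on the $\ell$ points. This graph is a forest, since it has at most two edges and they join different pairs. Each of its components contains $t_i$ for at most one $i$, since $m$ is constant on a component and the $x_i$ are distinct.

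So the equations cut out a submanifold of codimension $(d+1)c+d|T_0|$ in the space of $\ell$-fold $1$-jets. This number exceeds $j+\ell$, so a generic $j$-parameter family misses the submanifold, by the multijet transversality theorem \cite[Theorem II.4.13]{GG73}.

The boundary conditions do not interfere. For the given family and all nearby ones, the witnesses stay away from $1$ and the crossings stay away from $0$. Hence nothing has to be perturbed near $1$, and near $0$ only $m$ does, which is unconstrained there. (To allow for $t_i=0$, first extend $m$ slightly past $0$.)
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:points}]
Put $V_i=A(M\setminus\{x_i\})$ for $i\in\ul r$ and $V_\pm=A_\pm(M)$. These are open subsets of $A(M)$, and $Z$ is the cube of their intersections:
\[
Z(T)=\textstyle A(M)\cap\bigcap_{i\notin T}V_i\qquad\text{for }T\subseteq\ul r\sqcup\{+,-\}.
\]
We claim that for $T\ne\varnothing$ the face $\partial^TZ$ is $k(T)$-cocartesian, where
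\[
k(T)=\begin{cases}(d-1)|T|-1&\text{if $T$ contains a sign,}\\(d-1)|T|&\text{if }T\subseteq\ul r.\end{cases}
\]

Suppose first that $T$ consists of $c\ge1$ signs and a set $T_0\subseteq\ul r$. The open sets $Z(T\setminus\{i\})$ for $i\in T$ and their intersections make up the proper part of $\partial^TZ$, so its homotopy colimit is equivalent to their union $W\subset Z(T)$. An arc $(f,g)\in Z(T)\setminus W$ lies in no $V_i$ with $i\in T$. Thus $x_i\in m(I)$ for all $i\in T_0$, and for each sign $\pm$ in $T$ there is a crossing with $\pm\delta g<0$. So $f$ is bad. Since $W$ and $Z(T)$ are open, Lemma~\ref{lem:count} shows that any map $(D^j,S^{j-1})\to(Z(T),W)$ with $j<(d-1)|T|$ can be moved into $W$ by a small homotopy of pairs. This proves the claim in this case.

If $T\subseteq\ul r$, then $\partial^TZ$ is equivalent to the cube $S\mapsto\CE(x_0,M_S)$ for $S\subseteq T$. For $\varnothing\ne U\subseteq T$, its face $\partial_{T\setminus U}$ is the cube of a system of $|U|+1$ points in $M_T$, so it is $(d-2)(|U|+1)$-cartesian by Theorem~\ref{thm:disjunction}. By Theorem~\ref{thm:bm}\,\ref{bm:ii}, the cube $\partial^TZ$ is cocartesian to degree
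\[
(d-2)(|T|+1)+|T|-1=(d-1)|T|+d-3\ \ge\ k(T).
\]

The function $k$ is monotone. In a partition of $\ul r\sqcup\{+,-\}$ at most two blocks contain a sign, so $\sum_\alpha k(T_\alpha)\ge(d-1)n-2$. Theorem~\ref{thm:bm}\,\ref{bm:i} now shows that $Z$ is $(n(d-2)-1)$-cartesian. By Lemma~\ref{lem:slice} so is $Y$, as required in Step 1.
\end{proof}

\subsection{The case of discs}
Fix $d\ge3$. For $-2\le k\le d-4$ we prove the following by induction on $k$.
\begin{itemize}[leftmargin=1.3cm]
\item[$(\bfH_k)$] For every system of discs in a $d$-manifold, $F(\bfP;M)$ is $(w+k)$-connected.
\end{itemize}
The spaces $\Phi(\bfP;M)$ and $\Phi(\bfP\times J;M\times J)$ are $(w-1)$-connected by Theorem~\ref{thm:disjunction}, which gives $(\bfH_{-2})$. Assuming $(\bfH_{k-1})$, we prove $(\bfH_k)$ by a second induction, on $\sum_ip_i$. If this sum is zero, Proposition~\ref{prop:points} applies. Otherwise we may assume by Corollary~\ref{cor:formal}\,\ref{f:sym} that $D=P_0$ has dimension $p_0\ge1$, and we use the fibre sequence
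\[
F(D'_+,D'_-,\bfQ;N)\lra F(D,\bfQ;M)\lra\Omega F(D_0,\bfQ;M)
\]
of Lemma~\ref{lem:deloop}. The system on the left has weight $w+(d-p_0-2)\ge w+1$, so the fibre is $(w+k)$-connected by $(\bfH_{k-1})$. The system on the right has weight $w+1$ and a smaller sum of dimensions, so the base is $(w+k)$-connected by the second induction. Hence so is the total space.

\subsection{The general case}
We claim that for every system
\begin{equation}\label{eq:final}
\Phi(\bfP;M)\text{ is $(w-1)$-connected}\qquad\text{and}\qquad F(\bfP;M)\text{ is $(w+d-4)$-connected.}
\end{equation}
For systems of discs this is Theorem~\ref{thm:disjunction} and $(\bfH_{d-4})$. We induct on the number of members that are not discs, and write $G$ for $\Phi$ or $F$.

By symmetry we may assume that $P_0$ is not a disc. Build it from a collar, on which $G(-,\bfQ;M)$ is contractible, by attaching handles of index at most $p_0$. If $P'\subset P''$ are consecutive stages, Corollary~\ref{cor:formal}\,\ref{f:seq} gives a fibre sequence
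\[
G(P''\setminus\nu,\bfQ;M\setminus\nu)\lra G(P'',\bfQ;M)\lra G(P',\bfQ;M).
\]
Here $P''\setminus\nu$ is a disc bundle over the core of the new handle, which is a disc in $M\setminus\nu$ of dimension at most $p_0$. By Corollary~\ref{cor:formal}\,\ref{f:tube}, the fibre is therefore the value of $G$ on a system of weight at least $w$ with fewer non-discs. So it has the required connectivity, and \eqref{eq:final} follows one handle at a time.

\begin{proof}[Proof of Theorems~\ref{thm:relative} and~\ref{thm:main}]
The cube in Theorem~\ref{thm:relative} has total fibre $F(\bfP;M)$, which is $(w+d-4)$-connected by \eqref{eq:final}. The total fibre of each of its faces $\partial_T$ is either the value of $F$ on a subsystem of $\bfP$ or the value of $\Phi$ on a subsystem of $\bfP\times J$. These are connected by \eqref{eq:final}, since weights are positive and $d\ge3$. By Lemma~\ref{lem:tfib} the cube is $(w+d-3)$-cartesian. Theorem~\ref{thm:main} is the case $r=0$.
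\end{proof}

\end{document}
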